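# A remark on reciprocity laws and the integrality of local points

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A rational point of a variety $X$ over a number field $k$ satisfies many more reciprocity laws than those recorded by $\mathrm{Br}(X)$. For every open subset $U$ containing it, it is orthogonal to $\mathrm{Br}(U)$, and it is integral on $U$ at almost all places.

Together, these two conditions are very restrictive. Over totally real and imaginary quadratic fields, Corwin and Schlank [CS20] showed that they detect the absence of rational points on every variety. Over the same fields, Stix [Sti15, Theorem A] proved the birational section conjecture for the sections whose local points satisfy the integrality condition; see also Hoshi [Hos14]. In these results integrality is a hypothesis, and Stix points out that one would prefer to deduce it. For non-cuspidal birational sections, he obtains it outside a set of places of density $0$ [Sti15, Theorem B].

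In this note we show that integrality cannot be deduced from the reciprocity laws, and we determine what they detect without it. Call $x_v\in X(k_v)$ *generic* if it lies over the generic point of $X$. Such a point is an embedding $k(X)\hookrightarrow k_v$, so every cohomology class of $k(X)$ can be evaluated at it.

**Theorem 1.1.** *Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$, with $\mathrm{Br}(X)/\mathrm{Br}_0(X)$ finite. The families of generic points $(x_v)_{v\in\Omega}$ having the following two properties are dense in $X(\mathbf A_k)^{\mathrm{Br}}$.*

(R) *For every $\alpha\in\mathrm{Br}(k(X))$, one has $\alpha(x_v)=0$ for almost all $v$, and $\sum_v\mathrm{inv}_v\,\alpha(x_v)=0$.*

(D) *For every connected linear algebraic group $G$ over $k$ and every $\xi\in H^1(k(X),G)$, there is a class in $H^1(k,G)$ whose localisation at each place $v$ is $\xi(x_v)$.*

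These families may moreover be taken integral outside a set of places as sparse as one wishes (Theorem 2.1).

**Corollary 1.2.** (i) *Over every number field, there is a family of transcendental points of $\mathbf P^1$ satisfying* (R) *and* (D).

(ii) *There is a smooth, projective, geometrically integral variety over $\mathbf Q$ without rational points that carries a family of generic points satisfying* (R) *and* (D).

The local points of a birational section also have global Kummer classes. We obtain this further property in a restricted range, with a different family.

**Theorem 1.3.** *Let $k$ be a totally real number field. There are elements $x_v\in k_v$, for $v\in\Omega$, all transcendental over $k$, with the following property. For every totally real algebraic number $\theta$ and every odd $n$, there is $c\in k(\theta)^*$ such that $(x_v-\theta)/c$ is an $n$-th power in $k(\theta)\otimes_kk_v$ for all $v$.*

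For torsors defined on all of $X$, Harari [Har02] proved that descent under connected groups gives nothing beyond the Brauer–Manin obstruction. His formal lemma [Har94] treats finitely many ramified Brauer classes. Nguyen [Ngu23] treats one torsor under a connected group over an open subset of a rationally connected variety; for such varieties, (D) can also be reached by iterating his theorem. Demeio [Dem21, Dem26] studies the corresponding problem for one finite cover. Theorem 1.1 deals with all classes and all open subsets at once and does not require rational connectedness. Its proof iterates the formal lemma on a tower of splitting varieties, in the spirit of the towers used by Koenigsmann [Koe05].

These results do not decide the birational section conjecture, which concerns torsors under all finite groups. We also do not know whether Theorem 1.3 holds for all algebraic $\theta$ and all $n$.

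In §2 we give a general existence criterion and deduce Theorem 1.1. In §3 we prove Corollary 1.2 and Theorem 1.3.

**Notation.** We denote by $\Omega$ the set of places of $k$, by $Nv$ the norm of a finite place, and by $\mathrm{inv}_v:\mathrm{Br}(k_v)\to\mathbf Q/\mathbf Z$ the local invariant. The image of $\mathrm{Br}(k)$ in $\mathrm{Br}(X)$ is $\mathrm{Br}_0(X)$. The set $X(\mathbf A_k)^{\mathrm{Br}}$ consists of the elements of $\prod_vX(k_v)$ orthogonal to $\mathrm{Br}(X)$. The Brauer group of a smooth integral variety is viewed inside that of its function field. "Rationally connected" means geometrically so, and "almost all" means all but finitely many.

## 2 A criterion for the existence of generic families

In this section, $X$ is a smooth, projective, geometrically integral variety over $k$, and $K=k(X)$. Fix a projective model $\mathcal X$ of $X$ over the ring of integers of $k$. If $U\subset X$ is a dense open subset and $v$ is finite, a point of $X(k_v)$ is *$U$-integral* if its reduction does not lie in the closure of $X\setminus U$ in $\mathcal X$. This is an open condition. If $Z$ is a $K$-variety and $x\in X(k_v)$ is generic, $Z_x$ denotes the $k_v$-variety obtained by extending scalars along $x$.

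Fix a nondecreasing unbounded function $\rho:[1,\infty)\to[0,\infty)$. Consider two further properties of a family of generic points.

(P) For every smooth, projective, rationally connected $K$-variety $Z$, one has $Z_{x_v}(k_v)\neq\varnothing$ for almost all $v$.

(I) There is a set $E$ of finite places, containing at most $\rho(y)$ places of norm $\le y$ for every $y$, such that for every dense open $U\subset X$, the point $x_v$ is $U$-integral for almost all $v\notin E$.

**Theorem 2.1.** *If $\mathrm{Br}(X)/\mathrm{Br}_0(X)$ is finite, the families of generic points satisfying* (R), (P) *and* (I) *form a dense subset of $X(\mathbf A_k)^{\mathrm{Br}}$.*

*Proof of Theorem 2.1.* A family satisfying (R) clearly lies in $X(\mathbf A_k)^{\mathrm{Br}}$, so only density needs proof.

Since $K$ is countable, we may enumerate the elements $\alpha_1,\alpha_2,\dots$ of $\mathrm{Br}(K)$, and the smooth, projective, rationally connected $K$-varieties $Z_1,Z_2,\dots$ up to isomorphism. Replace $Z_j$ with its product with a Severi–Brauer variety of class $\alpha_j$. Also enumerate the places $v_1,v_2,\dots$, and choose dense open subsets $U_0\supset U_1\supset\cdots$ such that every dense open subset of $X$ contains one of them.

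Put $W_0=X$. For $j\ge1$, resolution of singularities gives a smooth, projective, geometrically integral $k$-variety $W_j$ and a morphism $W_j\to X$ with generic fibre $Z_1\times\dots\times Z_j$. Call a point of $X(k_v)$ *$j$-admissible* if it is generic and lifts to $W_j(k_v)$. It is then $i$-admissible for all $i\le j$.

Every nonempty open subset of $W_j(k_v)$ contains a point whose image in $X$ is generic. Indeed, the inverse images of the proper closed subsets of $X$ form a countable collection of nowhere dense closed subsets of $W_j(k_v)$, and Baire's theorem applies.

A ramified class on $X$ may become unramified on $W_j$ without becoming constant. We must keep track of all such classes, so we put
$$B_j=\{\alpha\in\mathrm{Br}(K):\ \alpha_{k(W_j)}\in\mathrm{Br}(W_j)\}.$$
Then $B_0=\mathrm{Br}(X)$ and $\alpha_j\in B_j$. By functoriality of the unramified Brauer group, $B_j\subset B_{j+1}$.

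**Lemma 2.2.** *The group $B_j/\mathrm{Br}_0(X)$ is finite.*

*Proof.* Let $D$ be a point of codimension $1$ of $X$. The generic fibre of $W_j\to X$ is rationally connected. By the theorem of Graber, Harris and Starr ([GHS03]; see [CT11, Théorème 7.5]), it has a point over the fraction field $\overline{k(D)}((\pi))$ of the completed strict henselisation of $\mathcal O_{X,D}$. As $W_j$ is regular and proper over $X$, the fibre above $D$ therefore has a component $F$ of multiplicity $1$.

For $\alpha\in\mathrm{Br}(K)$, the residue of $\alpha_{k(W_j)}$ along $F$ is then the restriction of the residue $\partial_D\alpha$. Hence, for $\alpha\in B_j$,
$$\partial_D\alpha\in\mathrm{Ker}\bigl(H^1(k(D),\mathbf Q/\mathbf Z)\to H^1(k(F),\mathbf Q/\mathbf Z)\bigr).$$
This kernel is finite, since the algebraic closure of $k(D)$ in $k(F)$ has finite degree. It is zero when the fibre above $D$ is geometrically integral, which is the case for almost all $D$. By purity, the classes with trivial residues are those of $\mathrm{Br}(X)$. Thus $B_j/\mathrm{Br}(X)$ is finite, and the lemma follows from the hypothesis. ∎

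As $\mathrm{Br}(K)$ is a torsion group, we can choose finite subgroups $C_0\subset C_1\subset\cdots$ of $\mathrm{Br}(K)$ such that
$$C_j+\mathrm{Br}_0(X)=B_j\quad(j\ge0),\qquad \alpha_j\in C_j\quad(j\ge1).$$

**Lemma 2.3.** *There is a finite set $T_j\subset\Omega$, containing the archimedean places, such that for $v\notin T_j$:*

(a) *$X(k_v)$ contains a point that is $j$-admissible and $U_j$-integral;*

(b) *every element of $C_j$ vanishes at every $j$-admissible point of $X(k_v)$.*

*Proof.* For (a), apply the Lang–Weil estimates and Hensel's lemma to the inverse image of $U_j$ in $W_j$. Then move the resulting point slightly so that its image is generic.

For (b), let $\alpha\in C_j$, and let $\tilde\alpha\in\mathrm{Br}(W_j)$ be the class it defines. The restriction of $\tilde\alpha$ to the generic fibre of $W_j\to X$ is the pull-back of $\alpha$. So $\alpha(x)=\tilde\alpha(y)$ whenever $y\in W_j(k_v)$ lifts a generic point $x$. Since $W_j$ is proper, $\tilde\alpha$ vanishes on $W_j(k_v)$ for almost all $v$. ∎

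For a generic point $x\in X(k_v)$, write $\mathrm{ev}_x(\alpha)=\mathrm{inv}_v\,\alpha(x)$. Let $\Phi_j$ be the set of homomorphisms $C_{j+1}\to\mathbf Q/\mathbf Z$ that equal $\mathrm{ev}_x$ for some $j$-admissible $x\in X(k_v)$, for infinitely many $v$. The next lemma is the argument of Harari's formal lemma, applied to $W_j$.

**Lemma 2.4.** *Every homomorphism $C_{j+1}\to\mathbf Q/\mathbf Z$ that vanishes on $C_{j+1}\cap B_j$ is a finite sum of elements of $\Phi_j$.*

*Proof.* Choose a dense open $U\subset X$ with $C_{j+1}\subset\mathrm{Br}(U)$, and let $V$ be its inverse image in $W_j$. The group $\mathrm{Hom}(C_{j+1},\mathbf Q/\mathbf Z)$ is finite. Hence, for almost all $v$, every $j$-admissible $x\in X(k_v)$ has $\mathrm{ev}_x\in\Phi_j$.

Suppose that $\alpha\in C_{j+1}$ is killed by every element of $\Phi_j$. For almost all $v$, its pull-back vanishes on a dense subset of $V(k_v)$, hence on all of $V(k_v)$ by continuity. By [Har94, Théorème 2.1.1], a class in $\mathrm{Br}(V)\setminus\mathrm{Br}(W_j)$ takes a nonzero value on $V(k_v)$ for infinitely many $v$. Therefore $\alpha\in B_j$.

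By duality for finite abelian groups, the homomorphisms that vanish on $C_{j+1}\cap B_j$ lie in the subgroup generated by $\Phi_j$. This subgroup is finite, so it is also the monoid generated by $\Phi_j$. ∎

Now fix $(y_v)\in X(\mathbf A_k)^{\mathrm{Br}}$ and a finite set $S\subset\Omega$. We construct finite sets $S_0\subset S_1\subset\cdots$, with $T_j\subset S_j$, and generic points $x_v$ for $v\in S_j$, such that
$$\sum_{v\in S_j}\mathrm{inv}_v\,\alpha(x_v)=0\qquad\text{for all }\alpha\in C_j.\tag{2.1}$$
A point, once chosen, is never changed.

Take $S_0\supset S\cup T_0$ so large that $C_0\subset\mathrm{Br}(X)$ vanishes on $X(k_v)$ for $v\notin S_0$. For $v\in S_0$, take $x_v$ generic and as close to $y_v$ as desired. By continuity, (2.1) holds for $j=0$.

Suppose that $S_j$ and its points have been chosen. Put $T=S_j\cup T_{j+1}\cup\{v_{j+1}\}$. For $v\in T\setminus S_j$, choose a $j$-admissible, $U_j$-integral point $x_v$ by Lemma 2.3(a). Set
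$$\varphi=\sum_{v\in T}\mathrm{ev}_{x_v}:\ C_{j+1}\to\mathbf Q/\mathbf Z.$$

By (2.1) and Lemma 2.3(b), $\varphi$ vanishes on $C_j$. If $a\in\mathrm{Br}(k)$ maps into $C_{j+1}$, then Lemma 2.3, applied with $j+1$, shows that $a$ is trivial at every place outside $T$. By global reciprocity, $\varphi$ therefore vanishes on $C_{j+1}\cap\mathrm{Br}_0(X)$. Since
$$C_{j+1}\cap B_j=C_j+\bigl(C_{j+1}\cap\mathrm{Br}_0(X)\bigr),$$
Lemma 2.4 gives $-\varphi=\varphi_1+\dots+\varphi_m$ with $\varphi_i\in\Phi_j$.

Choose distinct places $w_1,\dots,w_m\notin T$ and $j$-admissible points $x_{w_i}$ with $\mathrm{ev}_{x_{w_i}}=\varphi_i$. Call these places *auxiliary*. There are infinitely many choices for each, so we may require that the $r$-th auxiliary place $w$ chosen in the whole construction satisfy $\rho(Nw)\ge r$. With $S_{j+1}=T\cup\{w_1,\dots,w_m\}$, equation (2.1) holds for $j+1$.

The sets $S_j$ exhaust $\Omega$, so we obtain a family $(x_v)_{v\in\Omega}$ approximating $(y_v)$ on $S$. If $v\notin S_j$, the point $x_v$ was chosen after stage $j$. It is therefore $j$-admissible, and it is $U_j$-integral unless $v$ is auxiliary. This proves (P), and it proves (I) with $E$ the set of auxiliary places. Finally, $\alpha_j(x_v)=0$ for $v\notin S_j$ by Lemma 2.3(b), so (2.1) gives (R). ∎

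*Proof of Theorem 1.1.* It suffices to see that (R) and (P) imply (D).

Let $Y$ be a $G$-torsor over $K$, of class $\xi$, and let $Z$ be a smooth projective compactification of $Y$. It is geometrically rational, so $Z_{x_v}(k_v)\ne\varnothing$ for almost all $v$ by (P). By the implicit function theorem, the same holds for $Y_{x_v}$. Thus $\xi(x_v)$ is trivial for almost all $v$.

The elements of $\mathrm{Pic}(G)$ correspond to central extensions of $G$ by $\mathbf G_{\mathrm m}$. Their connecting maps define a pairing $H^1(F,G)\times\mathrm{Pic}(G)\to\mathrm{Br}(F)$, functorial in the extension $F/k$. By a theorem of Kottwitz ([Kot86, Proposition 2.6]; see [CT08, Théorème 9.4]), the sum of the local pairings gives an exact sequence of pointed sets
$$H^1(k,G)\to\bigoplus_{v\in\Omega}H^1(k_v,G)\to\mathrm{Hom}(\mathrm{Pic}(G),\mathbf Q/\mathbf Z).$$
Pairing $\xi$ with an element of $\mathrm{Pic}(G)$ yields a class in $\mathrm{Br}(K)$, to which (R) applies. Hence $(\xi(x_v))_v$ maps to zero, and it comes from $H^1(k,G)$. ∎

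## 3 A variety without rational points, and the projective line

Part (i) of Corollary 1.2 is Theorem 1.1 for $X=\mathbf P^1$. Part (ii) follows from Theorem 1.1 and the next proposition. Its proof uses the method of Poonen [Poo10], with quadrics as in [CPS16] and a base with trivial Albanese variety as in [Sme17].

**Proposition 3.1.** *There is a smooth, projective, geometrically integral variety $X$ over $\mathbf Q$ such that $\mathrm{Br}(X)/\mathrm{Br}_0(X)$ is finite, $X(\mathbf A_{\mathbf Q})^{\mathrm{Br}}\neq\varnothing$ and $X(\mathbf Q)=\varnothing$.*

*Proof.* Let $C$ be the Klein quartic $x^3y+y^3z+z^3x=0$, and let $\Gamma$ be its automorphism group scheme over $\mathbf Q$. Then $C(\mathbf Q)\ne\varnothing$, and $C\to C/\Gamma=\mathbf P^1$ has three branch points, of orders $2,3,7$.

The Godeaux–Serre construction [Ser58, §20] gives a smooth complete intersection $Y$ of dimension $3$ on which $\Gamma$ acts freely. It is the inverse image of a general linear section of a quotient $\mathbf P^r/\Gamma$. Taking this section through the image of a rational point with trivial stabiliser ensures that $Y(\mathbf Q)\neq\varnothing$. Put $X_0=(C\times Y)/\Gamma$, and let $\pi:X_0\to\mathbf P^1$ be the projection.

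Since $Y(\mathbf C)$ is simply connected, $\pi_1(X_0(\mathbf C))$ is the $(2,3,7)$ triangle group, which is perfect. So the geometric Picard group of $X_0$ is finitely generated and torsion-free, and its first Galois cohomology group is finite. By the Künneth formula, $H^2(X_0,\mathcal O)=0$, so the geometric Brauer group is finite. The Hochschild–Serre spectral sequence now shows that $\mathrm{Br}(X_0)/\mathrm{Br}_0(X_0)$ is finite.

By the Chevalley–Weil theorem, the rational points of $X_0$ lift to finitely many twists of $C\times Y$. By Faltings' theorem, $\pi(X_0(\mathbf Q))$ is therefore finite.

Fix $P\in X_0(\mathbf Q)$, and let $\Lambda$ be its connected component in $X_0(\mathbf R)$. As $\Lambda$ is Zariski dense, $\pi(\Lambda)$ contains an interval. Choose rational numbers $a<b$ such that $[a,b]$ lies in $\pi(\Lambda)$, avoids $\pi(X_0(\mathbf Q))$, and contains no critical value of $\pi$. Let $\mathcal Q\to\mathbf P^1$ be the quadric bundle
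$$u_1^2+u_2^2+u_3^2+u_4^2+(t-as)(t-bs)\,u_5^2=0,$$
where $[t:s]$ are coordinates on $\mathbf P^1$ and the form is defined on $\mathcal O^4\oplus\mathcal O(-1)$. Its total space is smooth, and its only singular fibres lie above $a$ and $b$. Hence $X=X_0\times_{\mathbf P^1}\mathcal Q$ is smooth. The fibres of $\mathcal Q$ outside $[a,b]$ have no real points, so $X(\mathbf Q)=\varnothing$.

The generic fibre of $X\to X_0$ is a smooth quadric of dimension $3$, so every class in $\mathrm{Br}(X)$ comes from $\mathrm{Br}(\mathbf Q(X_0))$. All fibres are geometrically integral, so the residue argument of Lemma 2.2 shows that it comes from $\mathrm{Br}(X_0)$. In particular, $\mathrm{Br}(X)/\mathrm{Br}_0(X)$ is finite.

For every prime $p$, the point $P$ lifts to $X(\mathbf Q_p)$, because quadratic forms in five variables over $\mathbf Q_p$ are isotropic. A point of $\Lambda$ above $(a,b)$ lifts to $X(\mathbf R)$. Brauer classes of $X_0$ are constant on $\Lambda$, so the resulting adelic point of $X$ is orthogonal to $\mathrm{Br}(X)$. ∎

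For Theorem 1.3, the auxiliary places will be chosen so that all the relevant local units are $n$-th powers. The use of the absence of roots of unity to remove such local conditions goes back to Neukirch [Neu79].

**Lemma 3.2.** *Let $k\subset L\subset N$ be totally real number fields, with $N/k$ Galois, and let $n\ge3$ be odd. Let $T\subset\Omega$ be a finite set containing the archimedean places and the places dividing $n$. Let $\eta\in\prod_{v\in T}(L\otimes_kk_v)^*$. There are infinitely many $v'\notin T$, unramified in $N$, for which one can find a place $w\mid v'$ of $L$ of degree $1$ and an element $u\in L^*$ such that:*

(a) *$u/\eta$ is an $n$-th power at the places above $T$;*

(b) *the valuation of $u$ is $1$ modulo $n$ at $w$, and $0$ modulo $n$ at every other place not above $T$;*

(c) *for every field $L'$ with $k\subset L'\subset N$, the local units of $L'$ above $v'$ are $n$-th powers.*

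*Proof.* Take the quotient of the idèle class group of $L$ by the $n$-th powers and by the local units outside $T$. By class field theory, it is the Galois group of a finite abelian extension $H/L$ of odd degree. In particular, $H$ is totally real. Let $h\in\mathrm{Gal}(H/L)$ be the class of $\eta^{-1}$.

The Galois closure $M$ of $HN$ over $k$ is totally real. Complex conjugation $\iota$ is trivial on $M$ and inverts $\mu_n$, so it is central in $\mathrm{Gal}(M(\mu_n)/k)$. Lift $h$ to an element $g\in\mathrm{Gal}(M(\mu_n)/L)$ of odd order.

By Chebotarev's theorem, infinitely many unramified $v'\notin T$ lie below a place of $M(\mu_n)$ with Frobenius $g\iota$. The place $w$ that it induces on $L$ has degree $1$ and Artin symbol $h$. The product of $\eta$ with a uniformiser at $w$ thus has trivial class in $\mathrm{Gal}(H/L)$. This gives $u$ satisfying (a) and (b).

The restriction of $g\iota$ to $N$ has odd order, so the residue degrees $f$ above $v'$ in $L'$ are odd. For every prime $\ell\mid n$, the element $(g\iota)^f$ acts on $\mu_\ell$ with even order. Hence $(Nv')^f-1$ is prime to $n$, and Hensel's lemma gives (c). ∎

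*Proof of Theorem 1.3.* Let $P_1,P_2,\dots$ be the distinct minimal polynomials over $k$ of the totally real algebraic numbers. Put $L_i=k[t]/(P_i)$, and let $\theta_i$ be the class of $t$. Choose odd integers $3\le n_1\mid n_2\mid\cdots$ such that every odd integer divides one of them.

Given $c_{i,j}\in L_i^*$ for $i\le j$, call $x\in k_v$ *$j$-adapted* if it is transcendental over $k$ and
$$(x-\theta_i)/c_{i,j}\in(L_i\otimes_kk_v)^{*n_j}\qquad\text{for all }i\le j.$$
The displayed condition is open, so transcendence can always be arranged by a small perturbation. We construct the $c_{i,j}$, an increasing sequence of finite sets $S_j$ exhausting $\Omega$, and points $x_v$ for $v\in S_j$, such that:

1. $x_v$ is $j$-adapted for $v\in S_j$;
2. every $k_v$ contains a $j$-adapted element;
3. $c_{i,j+1}/c_{i,j}\in L_i^{*n_j}$ for $i\le j$.

By 1 and 3, every $x_v$ is then $j$-adapted for every $j$, which proves the theorem.

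Start with $S_0=\varnothing$, and suppose stage $j$ is complete. Put $n=n_{j+1}$ and $P=P_1\cdots P_{j+1}$, and let $N$ be the splitting field of $P$ over $k$. Set $m_i=n_j$ for $i\le j$, and set $m_{j+1}=1$ and $c_{j+1,j}=1$.

Choose a finite set $T$ containing $S_j$, the archimedean places, the places dividing $n$, and the $(j+1)$-st place in a fixed enumeration. Enlarge it so that for $v\notin T$, the polynomial $P$ is integral with separable reduction, the $c_{i,j}$ are units above $v$, and $Nv$ exceeds a bound depending only on $n$ and $\deg P$, specified below. For $v\in T\setminus S_j$, choose a $j$-adapted $x_v$. We can then write
$$(x_v-\theta_i)_{v\in T}=c_{i,j}\,\eta_i^{m_i}\qquad(1\le i\le j+1).$$

Apply Lemma 3.2 to each pair $(L_i,\eta_i)$. This gives elements $u_i$ and places $w_i\mid v_i'$, where we take the $v'_i$ pairwise distinct. Put $c_{i,j+1}=c_{i,j}u_i^{m_i}$ and $S_{j+1}=T$. Conditions 1 and 3 hold by construction. It remains to check condition 2 for $v\notin T$.

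Suppose first that $v=v'_i$. The place $w_i$ corresponds to a root $\theta\in\mathcal O_v$ of $P_i$. Choose $x\in\mathcal O_v$ with $v(x-\theta)=m_i$. Since $P$ is separable modulo $v$, the element $x-\theta_r$ is a unit at every place of $L_r$ above $v$, except at $w_i$ when $r=i$. By Lemma 3.2(b), all the valuations of $(x-\theta_r)/c_{r,j+1}$ above $v$ are divisible by $n$. By Lemma 3.2(c), these elements are $n$-th powers.

Suppose now that $v$ is none of the $v'_i$. Let $A=\mathcal O_v[t]/(P)$, which is the maximal order of $\prod_iL_i\otimes_kk_v$. Let $\bar A$ be its reduction and $\bar\theta\in\bar A$ the class of $t$. Modulo $n$-th powers, $(c_{i,j+1})_i$ is represented by a unit $\gamma\in A^*$. Consider the curve
$$x-\bar\theta=\bar\gamma\,z^n\qquad\text{in }\mathbf A^1\times R_{\bar A/\mathbf F_v}\mathbf G_{\mathrm m}.$$
Geometrically, it is obtained by extracting an $n$-th root of $x-a$ for each root $a$ of the reduction of $P$. It is therefore a smooth, geometrically connected, tame cover of an open subset of $\mathbf P^1$. Its genus and its number of points at infinity are bounded in terms of $n$ and $\deg P$.

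By Weil's bound, this curve has an $\mathbf F_v$-point once $Nv$ exceeds a constant depending only on $n$ and $\deg P$. This is the bound used in the choice of $T$. By Hensel's lemma, any transcendental lift to $\mathcal O_v$ of the $x$-coordinate of such a point is $(j+1)$-adapted. ∎

**Remark 3.3.** Let $X$ be as in Proposition 3.1. By [CS20], some dense open $U\subset X$ has no adelic point orthogonal to $\mathrm{Br}(U)$. The families given by Theorem 2.1 lie in $\prod_vU(\mathbf Q_v)$ and are orthogonal to $\mathrm{Br}(U)$. The set $E$ in (I) can thus be made arbitrarily sparse, but it cannot be made finite.

## References

[CS20] D. Corwin and T. Schlank, *Brauer and étale homotopy obstructions to rational points on open covers*, arXiv:2006.11699.

[CT08] J.-L. Colliot-Thélène, *Résolutions flasques des groupes linéaires connexes*, J. reine angew. Math. 618 (2008), 77–133.

[CT11] J.-L. Colliot-Thélène, *Variétés presque rationnelles, leurs points rationnels et leurs dégénérescences*, in Arithmetic Geometry, Lecture Notes in Math. 2009, Springer, 2011, 1–44.

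[CPS16] J.-L. Colliot-Thélène, A. Pál and A. N. Skorobogatov, *Pathologies of the Brauer–Manin obstruction*, Math. Z. 282 (2016), 799–817.

[Dem21] J. L. Demeio, *Ramified descent and transcendental Brauer–Manin obstruction*, arXiv:2112.00843.

[Dem26] J. L. Demeio, *Solvable descent and the Grunwald problem for solvable groups*, arXiv:2604.18099.

[GHS03] T. Graber, J. Harris and J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003), 57–67.

[Har94] D. Harari, *Méthode des fibrations et obstruction de Manin*, Duke Math. J. 75 (1994), 221–260.

[Har02] D. Harari, *Groupes algébriques et points rationnels*, Math. Ann. 322 (2002), 811–826.

[Hos14] Y. Hoshi, *Conditional results on the birational section conjecture over small number fields*, in Automorphic Forms and Galois Representations, vol. 2, Cambridge Univ. Press, 2014.

[Koe05] J. Koenigsmann, *On the "section conjecture" in anabelian geometry*, J. reine angew. Math. 588 (2005), 221–235.

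[Kot86] R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986), 365–399.

[Neu79] J. Neukirch, *On solvable number fields*, Invent. math. 53 (1979), 135–164.

[Ngu23] Nguyen Manh Linh, *On the descent conjecture for rational points and zero-cycles*, arXiv:2305.13228.

[Poo10] B. Poonen, *Insufficiency of the Brauer–Manin obstruction applied to étale covers*, Ann. of Math. 171 (2010), 2157–2169.

[Ser58] J.-P. Serre, *Sur la topologie des variétés algébriques en caractéristique p*, Symposium internacional de topología algebraica, Mexico, 1958, 24–53.

[Sme17] A. Smeets, *Insufficiency of the étale Brauer–Manin obstruction: towards a simply connected example*, Amer. J. Math. 139 (2017), 417–431.

[Sti15] J. Stix, *On the birational section conjecture with local conditions*, Invent. math. 199 (2015), 239–265.
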